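# Linearizing Poisson actions of compact Lie groups by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev proved that a Poisson action of a compact Poisson–Lie group with an equivariant Lu–Weinstein moment map becomes Hamiltonian after an exact change of the symplectic form. We show that the new form can be taken to be the average of the old one over the group. Its moment map is identified by a Weyl group symmetry. The only calculation in the dual group takes place in its abelian quotient.

## 1. The theorem

Let $G$ be a compact, connected, simply connected simple Lie group with Lie algebra $\mathfrak g$ and normalized Haar measure $dg$. Let $T$ be a maximal torus with Lie algebra $\mathfrak h$. We identify $\mathfrak g^*$ with $\mathfrak g$ by the Killing form $K$, which we extend complex bilinearly to $\mathfrak g^{\mathbb C}$.

On any $G$-manifold put $v_\xi(x)=\frac{d}{ds}\big|_{0}\exp(s\xi)x$. Write $\iota_\xi$ and $L_\xi$ for contraction and Lie derivative along $v_\xi$. For a map $\nu:M\to\mathfrak g$ write $\nu_\xi=K(\nu,\xi)$. We call $\nu$ a *moment map* for a closed 2-form $\omega$ if $\omega(\cdot,v_\xi)=d\nu_\xi$ for all $\xi\in\mathfrak g$.

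As in [A], the Poisson–Lie structures $\mathcal P_{(t,u)}$ on $G$ are indexed by a real number $t\ne0$ and a skew map $u:\mathfrak h\to\mathfrak h$. The limiting family $t=0$ is recalled and treated in §4. The dual group is
$$G^*=\{\,n\exp(ih-u(h)) : n\in N,\ h\in\mathfrak h\,\}\subset G^{\mathbb C},$$
where $N=\exp\mathfrak n$ and $\mathfrak n$ is the sum of the positive root spaces.

By the Iwasawa and Cartan decompositions, the maps
$$G^*\to G^{\mathbb C}/G,\quad A\mapsto AG=n\exp(ih)G,
\qquad\quad
\mathfrak g\to G^{\mathbb C}/G,\quad a\mapsto\exp(ita)G$$
are diffeomorphisms. The *dressing action* of $G$ on $G^*$ is defined by requiring the first to be equivariant. The second is equivariant for the adjoint action. Hence
$$e(a)\,G=\exp(ita)\,G$$
defines an equivariant diffeomorphism $e:\mathfrak g\to G^*$. This is the Flaschka–Ratiu map [FR], written in [A] as $e(a)\overline{e(a)}=\exp(2ita)$.

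A *Lu–Weinstein moment map* for an action on $(M,\omega)$ is a map $\mathbf m:M\to G^*$ such that
$$\omega(\cdot,v_\xi)=\tfrac1t\,\mathbf m^*\operatorname{Im}K(dA\,A^{-1},\xi)\qquad(\xi\in\mathfrak g).\tag{1}$$

**Theorem.** *Let $(M,\omega)$ be a symplectic manifold with a Poisson action of $G$ and an equivariant Lu–Weinstein moment map $\mathbf m$. Then*
$$\tilde\omega=\int_G g^*\omega\;dg$$
*is a symplectic form, and:*

1. *$\tilde\omega$ is $G$-invariant;*
2. *$\tilde\omega$ is cohomologous to $\omega$;*
3. *$\mu=e^{-1}\circ\mathbf m$ is an equivariant moment map for $\tilde\omega$.*

The existence of a symplectic form with properties 1–3 is Theorem 1 of [A]. We do not assume that $M$ is compact or that $\mathbf m$ is proper.

## 2. Earlier proofs and what is new

Alekseev [A] takes $\tilde\omega=\omega-\mu^*\Omega$ for an explicit 2-form $\Omega$ on $\mathfrak g$. It is the sum of a power series in $\operatorname{ad}_a$ and a pairing of Maurer–Cartan forms. The work lies in checking that $\Omega$ is closed and in computing its contractions with the $v_\xi$.

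Alekseev, Malkin and Meinrenken [AMM] interpreted this construction through group-valued moment maps. Alekseev, Meinrenken and Woodward [AMW] gave a streamlined version using the de Rham homotopy operator. Alekseev and Meinrenken [AM] derived it from Dirac geometry, in a form that also applies locally to coboundary Poisson–Lie groups. The last two are the simplest treatments I know. All of them construct a particular correcting 2-form and establish its two properties through identities for Maurer–Cartan forms and the Cartan 3-form. This account is from memory, as I could not search the literature.

To my knowledge, the following points are new.

* **The form is the Haar average.** No correcting form has to be found.
* **The two identities need not be verified.** We do not use the Cartan 3-form, the Maurer–Cartan equation, the formula for the differential of $\exp$, formulas for the dressing vector fields, or Dirac structures.
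* **Very little about $G^*$ matters.** We use only that $e$ is an equivariant diffeomorphism, its values on $\mathfrak h$, and $dA\,A^{-1}$ modulo $\mathfrak n$. Thus one argument covers all $(t,u)$ and the family $t=0$. It proves the more general Proposition below, which involves no Poisson–Lie theory.

Some ingredients are borrowed. That the abelian part of $\mathbf m$ is an ordinary moment map for $T$ goes back to Lu and Ratiu [LR]. Comparing moment maps at torus fixed points is a familiar device from equivariant cohomology, and the comparison of dressing orbits with coadjoint orbits by Ginzburg and Weinstein [GW] is a precursor. Step 2 below is the classical existence argument for moment maps of semisimple groups. Step 4 is a version of the nondegeneracy argument in [A].

Besides the two decompositions in §1, we use these textbook facts about a compact connected semisimple group.

* $[\mathfrak g,\mathfrak g]=\mathfrak g$, every adjoint orbit meets $\mathfrak h$, and $\mathfrak h$ is its own centralizer in $\mathfrak g$.
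* The Weyl group $N_G(T)/T$ fixes no nonzero vector of $\mathfrak h$.
* The map $\exp:\mathfrak g\to G$ has a bounded smooth right inverse, $\log$, on an open set of full measure. (Take the complement of the cut locus of $1$ for a bi-invariant metric.)

## 3. Averaging

**Proposition.** *Let a compact connected semisimple group $G$ act on a symplectic manifold $(M,\omega)$, not necessarily preserving $\omega$. Let $\mu:M\to\mathfrak g$ be smooth and equivariant. Suppose there are 1-forms $\theta_\xi$ on $\mathfrak g$, depending linearly on $\xi\in\mathfrak g$, such that:*

**(a)** *$\omega(\cdot,v_\xi)=\mu^*\theta_\xi$ for all $\xi\in\mathfrak g$;*

**(b)** *for $\xi\in\mathfrak h$ we have $\theta_\xi=df_\xi$, where $f_\xi\in C^\infty(\mathfrak g)$ satisfies $f_\xi(a)=K(a,\xi)$ for all $a\in\mathfrak h$.*

*Then $\tilde\omega=\int_G g^*\omega\,dg$ is an invariant symplectic form, cohomologous to $\omega$, with moment map $\mu$.*

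**Proof.** The form $\tilde\omega$ is closed and invariant by construction.

**Step 1. There is a $T$-invariant 1-form $\sigma$ on $\mathfrak g$ with**
$$\omega-\tilde\omega=\mu^*d\sigma.\tag{2}$$

Cartan's formula and (a) give $L_\xi\omega=-\mu^*d\theta_\xi$. Integrating along the flow of $v_\xi$ and using the equivariance of $\mu$, we get
$$\omega-(\exp\xi)^*\omega=\mu^*d\sigma_\xi,\qquad\text{where}\quad \sigma_\xi=\int_0^1(\exp s\xi)^*\theta_\xi\,ds .$$
So (2) holds with $\sigma=\int_G\sigma_{\log g}\,dg$. Since $\log$ is bounded, we may differentiate under the integral sign, and $\sigma$ is smooth.

By (b), $L_\xi\omega=0$ for $\xi\in\mathfrak h$. The left side of (2) is therefore $T$-invariant, and we may replace $\sigma$ by its average over $T$. Equation (2) shows in particular that $[\tilde\omega]=[\omega]$.

**Step 2. The form $\tilde\omega$ has some equivariant moment map $\nu$.**

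Since $\tilde\omega$ is closed and invariant, each $\iota_\eta\tilde\omega$ is closed, and
$$d\,\iota_\xi\iota_\eta\tilde\omega=L_\xi\iota_\eta\tilde\omega=-\iota_{[\xi,\eta]}\tilde\omega .$$
As $[\mathfrak g,\mathfrak g]=\mathfrak g$, every $\iota_\xi\tilde\omega$ is exact. Choosing primitives for $\xi$ in a basis gives a moment map $\nu_0$. By invariance of $\tilde\omega$, each map $x\mapsto\operatorname{Ad}_g^{-1}\nu_0(gx)$ is also a moment map. Their average over $g\in G$ is an equivariant moment map $\nu$.

**Step 3. We have $\nu=\mu$.**

Contracting (2) with $v_\xi$ and using (a) gives
$$d\nu_\xi=\mu^*(\theta_\xi+\iota_\xi d\sigma)\qquad(\xi\in\mathfrak g).\tag{3}$$
Both $\mu$ and $\nu$ are equivariant, so it suffices to compare them at a point $x$ with $\mu(x)\in\mathfrak h$. We show that $\delta=\nu(x)-\mu(x)$ lies in $\mathfrak h$ and is fixed by the Weyl group.

For $\eta\in\mathfrak h$ we have $d_x\mu(v_\eta)=[\eta,\mu(x)]=0$. By (3), $\ker d_x\mu\subset\ker d_x\nu$, so $[\eta,\nu(x)]=d_x\nu(v_\eta)=0$. Thus $\nu(x)$ centralizes $\mathfrak h$, and $\delta\in\mathfrak h$.

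Now let $\xi\in\mathfrak h$. Since $\sigma$ is $T$-invariant, $\iota_\xi d\sigma=-d\iota_\xi\sigma$. By (3) and (b), the function
$$F=\nu_\xi-\mu^*(f_\xi-\iota_\xi\sigma)$$
has zero differential, so it is constant on the connected orbit $Gx$.

For $k\in N_G(T)$, the point $\mu(kx)$ lies in $\mathfrak h$. At such a point $v_\xi$ vanishes and $f_\xi$ equals $K(\cdot,\xi)$. Therefore
$$F(kx)=K\big(\nu(kx)-\mu(kx),\xi\big)=K(\operatorname{Ad}_k\delta,\xi).$$
This is independent of $k$ for every $\xi\in\mathfrak h$, and $K$ is nondegenerate on $\mathfrak h$. So $\delta$ is fixed by the Weyl group, and $\delta=0$.

**Step 4. The form $\tilde\omega$ is nondegenerate.**

Suppose $\iota_X\tilde\omega=0$ for a tangent vector $X$. By Step 3, $d\mu_\xi(X)=\tilde\omega(X,v_\xi)=0$ for all $\xi$, so $d\mu(X)=0$. Then (2) gives $\iota_X\omega=\iota_X\tilde\omega=0$, and hence $X=0$. ∎

## 4. Proof of the Theorem

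The map $\mu=e^{-1}\circ\mathbf m$ is equivariant because $e$ and $\mathbf m$ are. By (1), hypothesis (a) holds with
$$\theta_\xi=\tfrac1t\,e^*\operatorname{Im}K(dA\,A^{-1},\xi).$$

To check (b), write $A=n\exp(ih-u(h))$ and regard $h$ as a smooth function $G^*\to\mathfrak h$. Then
$$dA\,A^{-1}\equiv i\,dh-u(dh)\pmod{\mathfrak n}.$$
Since $K(\mathfrak n,\mathfrak h)=0$ and $K$ is real on $\mathfrak h$, for $\xi\in\mathfrak h$ we obtain
$$\theta_\xi=df_\xi,\qquad f_\xi=\tfrac1t\,K(h\circ e,\xi).$$
For $a\in\mathfrak h$, the element $\exp(ita-u(ta))$ lies in both $G^*$ and $\exp(ita)G$, so it equals $e(a)$. Thus $h(e(a))=ta$ and $f_\xi(a)=K(a,\xi)$. This proves (b), and the Proposition gives the Theorem. ∎

**The family $t=0$.** The appendix of [A] extends the theorem to limiting structures indexed by a skew map $w:\mathfrak h\to\mathfrak h$. Here $G^{\mathbb C}$ is replaced by $\mathfrak g\rtimes G$, and $G^*$ is the image of
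$$e(a)=\big(a,\exp(-w(a_{\mathfrak h}))\big),$$
where $a_{\mathfrak h}$ is the orthogonal projection of $a$ to $\mathfrak h$. The dressing action is the action on $(\mathfrak g\rtimes G)/G=\mathfrak g$, so $e$ is again an equivariant diffeomorphism.

The moment map condition in this case is (a), with $\theta_\xi$ the $K$-pairing of $\xi$ with the first component of $e^*(dA\,A^{-1})$. Because the second component of $e$ lies in $T$, this first component has the form $da+[\zeta,a]$ for an $\mathfrak h$-valued 1-form $\zeta$. Since $K([\mathfrak h,\mathfrak g],\mathfrak h)=0$, hypothesis (b) holds with $f_\xi=K(\cdot,\xi)$. The Proposition therefore proves the Theorem for this family too. ∎

**Remark.** The form $\sigma$ in Step 1 is built from $\theta$ alone. So, as in [A], $\omega-\tilde\omega$ is the pullback of an exact form on $\mathfrak g^*$ that is independent of $M$. In particular, $\omega$ and $\tilde\omega$ agree on the level sets of the moment map and have the same symplectic reductions. I neither claim nor need that $d\sigma$ equals the particular form $\Omega$ written in [A].
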